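\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newenvironment{result}[1]
  {\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\centerline{\large Transport equation with $\dv b\in BMO$: a short proof of well-posedness}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We give a short, self-contained proof of Mucha's theorem on the
equation $u_t+b\cdot\nabla u=0$ for Sobolev fields whose divergence lies in $BMO$ and has
bounded support. The divergence is truncated at a level that decreases in time, so that the
energy inequality can be integrated directly. A single estimate then gives uniqueness of
bounded solutions, their stability, and uniqueness of $L_p$-solutions.

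\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq}
u_t+b\cdot\nabla u=0 \ \text{ in } \R^n\times(0,T),\qquad u|_{t=0}=u_0 \ \text{ on } \R^n .
\end{equation}
DiPerna and Lions \cite{DL} proved that it is well posed for Sobolev fields $b$ of controlled
growth with $\dv b\in L_1(0,T;L_\infty(\R^n))$. Mucha \cite{M} showed that $L_\infty$ may be
replaced by $BMO$ if the divergence has bounded support. Our aim is a simpler proof of his
results.

Several proofs are known. The one in \cite{M} rests on a logarithmic inequality from
\cite{MR}, obtained from ${\cal H}^1$--$BMO$ duality, the Riesz transforms and Zygmund's
$L\ln L$ theorem. Uniqueness then follows from the Osgood lemma, and stability from a separate
comparison argument repeated on short time intervals. Subko \cite{Su} carried this method over
to $BV$ fields. The theorem can also be reached through the John--Nirenberg inequality
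\cite{JN} and a theory for exponentially integrable divergence. Such a theory goes back to
Desjardins \cite{De}, and Clop, Jiang, Mateu and Orobitg \cite{CJMO} extended it to
subexponential classes by Orlicz duality.

The proof closest to ours is due to Colombo, Crippa and Spirito \cite{CCS1,CCS2}. They treat a
more general problem, using a logarithmic renormalization and decaying weights. With these two
devices set aside, their uniqueness proof has the following steps: quote the John--Nirenberg
inequality, convert it into a tail estimate, truncate $\dv b$ at a fixed level, apply the
Gronwall lemma on a short time interval, and restart. We keep their idea of truncation. The
first two steps are replaced by one direct argument from the definition of $BMO$, and the last
two by one integration over $[0,T]$, which also yields stability.

Let $1<p\le\infty$, $\frac1p+\frac1{p'}=1$ and $b\in L_1(0,T;W^1_{p',loc}(\R^n))$. A function
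$u\in L_\infty(0,T;L_p(\R^n))$ is a \emph{weak solution} of \eqref{eq} if
\begin{equation}\label{weak}
\int_0^T\!\!\int u\,\bigl(\phi_t+\dv(b\phi)\bigr)\,dx\,dt=-\int u_0\,\phi(\cdot,0)\,dx
\end{equation}
for all smooth, compactly supported $\phi$ on $\R^n\times[0,T]$ that vanish at $t=T$.
The following three theorems are those of \cite{M}; the first is the main one.

\begin{result}{Theorem A}
Let $T>0$ and let $b\in L_1(0,T;W^1_{1,loc}(\R^n))$ satisfy
\begin{gather}
\dv b\in L_1(0,T;BMO(\R^n)),\qquad \frac{b}{1+|x|}\in L_1(0,T;L_1(\R^n)),\label{a1}\\
\supp\dv b(\cdot,t)\subset B(0,R)\quad\text{with $R$ independent of $t$}.\label{a2}
\end{gather}
For each $u_0\in L_\infty(\R^n)$, problem \eqref{eq} has exactly one weak solution in
$L_\infty(0,T;L_\infty(\R^n))$. It satisfies
\begin{equation}\label{max}
\|u\|_{L_\infty(0,T;L_\infty)}\le\|u_0\|_{L_\infty}.
\end{equation}
\end{result}

\begin{result}{Theorem B}
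Let $b$ be as in Theorem A and $1\le p<\infty$. Let $u,u^k$ be the bounded solutions with data
$u_0,u_0^k$, where $m=\|u_0\|_{L_\infty}+\sup_k\|u_0^k\|_{L_\infty}<\infty$. If
$\|u_0^k-u_0\|_{L_p}\to0$, then $\|u^k-u\|_{L_\infty(0,T;L_p)}\to0$.
\end{result}

\begin{result}{Theorem C}
Let $1<p<\infty$ and let $b\in L_1(0,T;W^1_{p',loc}(\R^n))$ satisfy \eqref{a1} and \eqref{a2}.
For a given initial datum, \eqref{eq} has at most one weak solution in
$L_\infty(0,T;L_p(\R^n))$.
\end{result}

All three come from a family of linear inequalities
$$
N'\le a\lambda N+e^{-\lambda}h,\qquad \lambda\ge0,
$$
where $N(t)$ controls the difference of two solutions and $a,h\in L_1(0,T)$. Minimizing over
$\lambda$ leads to the Osgood lemma. Fixing $\lambda$ leads to the Gronwall lemma on short
intervals. We let $\lambda$ solve $\lambda'=-a\lambda$ instead, and the inequality becomes
$(e^\lambda N)'\le h$. Absorbing a logarithmic loss in a parameter that decays with time is an
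old device, familiar from the estimates of Bahouri and Chemin \cite{BC}.

The factor $e^{-\lambda}$ is supplied by the next statement, which takes the place of the
logarithmic inequality of \cite{M,MR}.

\begin{result}{Theorem D}
Let $f\in BMO(\R^n)$, $f_+\in L_1(\R^n)$ and $a=2^{n+1}\|f\|_{BMO}$. Then
\begin{equation}\label{tail}
\int (f-a\lambda)_+\,dx\le e^{-\lambda}\int f_+\,dx\qquad\text{for all }\lambda\ge0 .
\end{equation}
\end{result}

A bound of this type is deduced from the John--Nirenberg inequality in
\cite[Section 3]{CCS2}. The direct proof in the Appendix is an adaptation of the covering
argument of Bennett, DeVore and Sharpley \cite{BDS}; see also Aalto \cite{Aa} for its
formulation in terms of level sets. The Appendix also contains a proof of the commutator
estimate of \cite{DL}. Thus no result of the cited papers is assumed. We need only
characteristics for smooth fields and textbook real analysis.

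\begin{result}{Remark}
Condition \eqref{a2} is used only to know that $(\dv b)_+\in L_1(\R^n\times(0,T))$.
Theorems A, B and C therefore hold under this weaker assumption.
\end{result}

We write $s_+=\max\{s,0\}$ and $f_Q=|Q|^{-1}\int_Qf\,dx$. Integrals without a domain are over
$\R^n$. The $BMO$ seminorm is the usual one,
$$
\|f\|_{BMO}=\sup_Q\frac1{|Q|}\int_Q|f-f_Q|\,dx,
$$
with the supremum over cubes. Balls give an equivalent seminorm.

\section{Proof of Theorem A}

\emph{Existence.} This part is standard. By cutting off and mollifying, choose smooth,
compactly supported fields $b^j\to b$ in $L_1(0,T;W^1_{1,loc})$, and smooth data
$u_0^j\to u_0$ in $L_{1,loc}$ with $\|u_0^j\|_{L_\infty}\le\|u_0\|_{L_\infty}$. The
corresponding classical solutions $u^j$ are constant along characteristics, so
$|u^j|\le\|u_0\|_{L_\infty}$. A subsequence converges weakly-$*$ in $L_\infty$ to a function
$u$ satisfying \eqref{max}. Since $\dv(b^j\phi)\to\dv(b\phi)$ in $L_1$, identity \eqref{weak}
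passes to the limit.

\medskip

\emph{Uniqueness.} We prove an estimate general enough for Theorems B and C as well. Put
$$
a(t)=2^{n+1}\|\dv b(t)\|_{BMO},\qquad h(t)=\int(\dv b(t))_+\,dx .
$$
The function $a$ is integrable by \eqref{a1}. So is $h$, by \eqref{a2} and the local Sobolev
regularity of $b$. Set
$$
\theta=\exp\Bigl(-\int_0^Ta\,dt\Bigr)>0,\qquad K=1+\int_0^Th\,dt .
$$

\begin{result}{Proposition}
Let $1<q\le\infty$ and let $b\in L_1(0,T;W^1_{q',loc})$ satisfy \eqref{a1} and \eqref{a2}. Let
$v\in L_\infty(0,T;L_q)$ be a weak solution with datum $v_0\in L_q$, and let
$\beta:\R\to[0,1]$ be Lipschitz. If $0<\delta\le1$ and $\int\beta(v_0)\,dx\le\delta$, then
\begin{equation}\label{main}
\int\beta(v(t))\,dx\le K\delta^{\theta}\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{result}

\noindent\emph{Proof.} Write $w=\beta(v)$. The commutator estimate (see the Appendix) gives,
for each $\chi\in C_0^\infty(\R^n)$ and a.e.\ $t$,
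\begin{equation}\label{ren}
\int w(t)\chi\,dx=\int\beta(v_0)\chi\,dx
+\int_0^t\!\!\int w\,(\chi\dv b+b\cdot\nabla\chi)\,dx\,ds .
\end{equation}
Fix $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and apply \eqref{ren} to $\chi(x/j)$.
The gradient of this function vanishes for $|x|<j$ and is at most $C/(1+|x|)$ elsewhere. By
\eqref{a1}, the term containing it tends to zero as $j\to\infty$. Fatou's lemma gives, for
a.e.\ $t$,
$$
\int w(t)\,dx\le N(t):=\delta+\int_0^t\!\!\int w\,(\dv b)_+\,dx\,ds .
$$
The function $N$ is finite and absolutely continuous, because $h$ is integrable.

Since $0\le w\le1$, we have $w\,(\dv b)_+\le a\lambda w+(\dv b-a\lambda)_+$ for every
$\lambda\ge0$. Hence, by Theorem D, for a.e.\ $t$,
\begin{equation}\label{lin}
N'\le a\lambda N+e^{-\lambda}h\qquad\text{for all }\lambda\ge0 .
\end{equation}
Now choose
$$
\lambda(t)=\ln(1/\delta)\,\exp\Bigl(-\int_0^ta\,ds\Bigr).
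$$
Then $\lambda'=-a\lambda$, and \eqref{lin} says that $(e^{\lambda}N)'\le h$. As
$e^{\lambda(0)}N(0)=1$, integration yields $N(t)\le Ke^{-\lambda(t)}\le K\delta^\theta$.
\hfill$\square$

\medskip

Let $v$ be the difference of two bounded solutions with the same datum. Apply the Proposition
with $q=\infty$, $v_0=0$ and $\beta(s)=\min\{|s|,1\}$. Every $\delta\in(0,1]$ is admissible,
and letting $\delta\to0$ gives $v=0$. This proves Theorem~A.

\section{Proof of Theorem B}

We may assume $m>0$. By Theorem A we may also discard those $k$ for which $u_0^k=u_0$. The
solution $v=(u^k-u)/m$ satisfies $|v|\le1$ by \eqref{max}, and
$\delta=\|u_0^k-u_0\|_{L_p}^p/m^p$ lies in $(0,1]$ for large $k$. The Proposition with
$q=\infty$ and $\beta(s)=\min\{|s|^p,1\}$ gives
\begin{equation}\label{holder}
\|u^k-u\|_{L_\infty(0,T;L_p)}\le K^{1/p}\,m^{1-\theta}\,\|u_0^k-u_0\|_{L_p}^{\theta},
\end{equation}
and Theorem B follows. (A H\"older rate with an unspecified exponent is already in \cite{M};
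for other quantitative estimates see \cite{CJMO}.)

\section{Proof of Theorem C}

The difference $v$ of two solutions belongs to $L_\infty(0,T;L_p)$ and has zero datum. Apply
the Proposition with $q=p$ and $\beta(s)=\min\{|s|,1\}$, and let $\delta\to0$. Then $v=0$,
which proves Theorem C.

\section{Appendix}

\emph{Proof of Theorem D.} Fix $s>0$. The set $E=\{f>s\}$ has finite measure because
$f_+\in L_1$. We claim that
\begin{equation}\label{level}
G(s):=\int(f-s)_+\,dx\le a\,|E| .
\end{equation}
Consider the dyadic cubes $Q$ with $|Q\cap E|>2^{-n-1}|Q|$. Their sizes are bounded, and by
the Lebesgue density theorem they cover almost all of $E$. The maximal ones are disjoint and
cover the same set. If $Q$ is maximal, its parent fails the inequality, so
$|Q\cap E|\le\frac12|Q|$, that is, $|Q\cap E|\le|Q\setminus E|$. On $Q\setminus E$ we have
$f\le s$, and hence $(f_Q-s)_+\le|f-f_Q|$ there. Therefore
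\begin{align*}
\int_{Q\cap E}(f-s)\,dx
&\le\int_{Q\cap E}|f-f_Q|\,dx+|Q\setminus E|\,(f_Q-s)_+\\
&\le\int_Q|f-f_Q|\,dx\le\|f\|_{BMO}\,|Q|\le a\,|Q\cap E| .
\end{align*}
Summing over the maximal cubes gives \eqref{level}.

If $a=0$, then \eqref{level} forces $f_+=0$ and we are done. Otherwise, since
$G(s)=\int_s^\infty|\{f>\sigma\}|\,d\sigma$, the function $G$ is absolutely continuous on
$[0,\infty)$ and \eqref{level} reads $G\le-aG'$ a.e. Thus $e^{s/a}G(s)$ is nonincreasing, so
$G(a\lambda)\le e^{-\lambda}G(0)$. This is \eqref{tail}. \hfill$\square$

\medskip

\emph{The commutator estimate and the proof of \eqref{ren}.} This step is due to DiPerna and
Lions \cite{DL} and is common to all the Sobolev proofs mentioned in the Introduction.

Take $\rho\in C_0^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho\,dx=1$. For $0<\eps\le1$ put
$\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ and $v_\eps=\rho_\eps*v$, the convolution being in space.
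Testing \eqref{weak} with $\eta(t)\rho_\eps(x-\cdot)$ shows that $v_\eps$, after a change on a
null set, is absolutely continuous in $t$, starts from $\rho_\eps*v_0$, and satisfies
$\partial_tv_\eps(x)=\int v(y)\dv_y\bigl(b(y)\rho_\eps(x-y)\bigr)\,dy$. Here and below we
suppress $t$. Adding $b\cdot\nabla v_\eps$ and substituting $y=x-\eps z$, we obtain
\begin{equation}\label{moll}
\partial_tv_\eps+b\cdot\nabla v_\eps=r_\eps:=\int_{B(0,1)}v(x-\eps z)\,g_\eps(x,z)\,dz,
\end{equation}
where
$$
g_\eps(x,z)=\frac{b(x)-b(x-\eps z)}{\eps}\cdot\nabla\rho(z)+\rho(z)\,(\dv b)(x-\eps z).
$$

Fix $t$, $z$ and a ball $U$, and let $U'$ be the concentric ball with radius larger by one.
The difference quotient above equals $\int_0^1Db(x-\sigma\eps z)z\,d\sigma$, and translations
are continuous in $L_{q'}$ because $q'<\infty$. Hence
$\|g_\eps(\cdot,z)\|_{L_{q'}(U)}\le C\|Db\|_{L_{q'}(U')}$ and, in $L_{q'}(U)$,
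$$
g_\eps\to g:=(Db(x)z)\cdot\nabla\rho(z)+\rho(z)\dv b(x)=\dv_z\bigl(\rho(z)\,Db(x)z\bigr).
$$
Also $v(\cdot-\eps z)\to v$ in $L_q(U)$ if $q<\infty$, and boundedly in measure if $q=\infty$.
So $v(\cdot-\eps z)\,g_\eps\to vg$ in $L_1(U)$. The norms of these products are at most
$C\|v(t)\|_{L_q}\|Db(t)\|_{L_{q'}(U')}$, which is integrable in $t$. By dominated convergence
in $(t,z)$,
$$
r_\eps\to v\int g\,dz=0\qquad\text{in }L_1(U\times(0,T)).
$$

Suppose first that the bounded Lipschitz function $\beta$ is $C^1$. Multiply \eqref{moll} by
$\beta'(v_\eps)\chi$ and integrate by parts. This gives \eqref{ren} with $v_\eps$ and
$\rho_\eps*v_0$ in place of $v$ and $v_0$, and with the extra term
$\int_0^t\!\int\beta'(v_\eps)r_\eps\chi\,dx\,ds$. As $\eps\to0$ this term vanishes, and the
others converge by dominated convergence. Finally, any bounded Lipschitz $\beta$ is the
uniform limit of its mollifications, so \eqref{ren} holds for it too. \hfill$\square$

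\end{document}
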